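\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{theorem}{Theorem}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\ga}{\Gamma}
\newcommand{\crg}{C_r^*(\ga)}
\newcommand{\h}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Exactness and Hilbert Space Compression]
  {Exactness and Hilbert Space Compression: \\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Guentner and Kaminker that a
  finitely generated group of Hilbert space compression greater than
  $1/2$ is exact, in which a pointwise comparison of positive functions
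  replaces the square root in the uniform Roe algebra.
\end{abstract}
\maketitle

\section{Introduction}

Uniform embeddings of groups in Hilbert space were introduced by
M.~Gromov \cite{gromov}, and G.~Yu showed that a finitely generated group
admitting one satisfies the Coarse Baum-Connes Conjecture \cite{yu}. Many
such embeddings come from exactness. Recall that a discrete group $\ga$ is
{\it exact\/} if the minimal tensor product functor $\crg\otimes(\,\cdot\,)$
sends short exact sequences of $C^*$-algebras to short exact sequences.
Every finitely generated exact group embeds uniformly in Hilbert space
\cite{gk02,ozawa}, while D.~Osajda has shown that the converse is false
\cite{osajda}.

E.~Guentner and J.~Kaminker proved that the converse does hold when the
embedding separates points quickly enough. The rate of separation is
measured by their Hilbert space compression $R(\ga)$, whose definition we
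recall in Section~\ref{sec:def}.

\begin{theorem}[{\cite[Theorem 3.2]{gk04}}]
  A finitely generated group $\ga$ with $R(\ga)>1/2$ is exact.
\end{theorem}

Given an embedding $f$, the problem is to approximate the Gaussian kernel
$e^{-t\|f(x)-f(y)\|^2}$ by positive definite kernels supported near the
diagonal. Setting the distant entries to zero may destroy positive
definiteness, and every proof known to us overcomes this by extracting a
square root. In \cite{gk04} the kernel is positive definite by Schoenberg's
theorem; the Schur test shows that it defines a bounded operator and that
this operator lies in the uniform Roe algebra; the square root is formed in
that algebra, approximated by an operator of finite width, and squared
again. G.~Jaudon extended this argument to quasi-geodesic spaces of bounded
geometry, expanding the square root in a power series \cite[\S5]{jaudon}.
For equivariant embeddings, Y.~de~Cornulier, R.~Tessera and A.~Valette gave
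a shorter argument, which invokes the existence of convolution square roots
of square-summable positive definite functions \cite[\S4.1]{ctv}.

In this note we construct the approximating kernels without any operator
theory. We write the Gaussian kernel as $\ip{\xi_x}{\xi_y}$, where the
$\xi_x$ are explicit {\it positive functions\/} on a probability space,
and we keep $\xi_x$ only on the set where it exceeds $\xi_z$ for every $z$
far from $x$. Functions attached to distant points then have disjoint
supports, and a one-line inequality shows that little has been discarded.

The choice of the Gaussian kernel and the estimate of its tail are taken
from \cite{gk04}. The formula for $\xi_x$ is the classical exponential
vector of Gaussian analysis \cite{janson}. The one-line inequality is a
form of the union--Bhattacharyya bound for maximum likelihood decoding
\cite{ss}. Our contribution is the observation that these two devices
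together replace the square root.

The proof is in Section~\ref{sec:main}. Like the earlier ones, it ends
with the standard kernel criterion for exactness, which for completeness is
proved in an appendix. Sections~\ref{sec:scale} and~\ref{sec:equiv} are not
needed for the theorem. They show that the same construction requires
information at only one scale at a time, and that it respects group
actions.

\section{Hilbert space compression}
\label{sec:def}

Throughout, $\ga$ is an infinite group with a finite symmetric generating
set $S$ and the associated left invariant word metric $d$. At most $|S|^m$
elements lie at distance exactly $m$ from a given one.

Let $\h$ be a Hilbert space. A map $f\colon\ga\to\h$ is {\it large-scale
Lipschitz\/} if $\|f(x)-f(y)\|\leq C\,d(x,y)+D$ for some constants
$C,D\geq 0$. Since distinct points of $\ga$ are at distance at least $1$,
this is the same as being Lipschitz. Since $\ga$ is countable, we may and
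do assume that $\h$ is the real Hilbert space $l^2(\N)$.

\begin{defn}[\cite{gk04}]
\label{def:R}
For a Lipschitz map $f\colon\ga\to\h$ put
\begin{equation*}
  \rho_f(r)=\inf_{d(x,y)\geq r}\|f(x)-f(y)\|,\qquad
  R_f=\liminf_{r\to\infty}\frac{\log\max\{\rho_f(r),1\}}{\log r}.
\end{equation*}
The Hilbert space compression $R(\ga)$ is the supremum of the numbers $R_f$.
\end{defn}

If $R(\ga)>1/2$ then there are a Lipschitz map $f$ and an $\alpha>1/2$ such
that $\rho_f(r)\geq r^\alpha$ for all large $r$. We will use only the
weaker property
\begin{equation}
\label{eq:hyp}
  \lim_{r\to\infty}\rho_f(r)^2/r=\infty.
\end{equation}

\section{Gaussian kernels and exactness}
\label{sec:main}

We now prove the theorem of the introduction, in the following form.

\begin{thm}
\label{thm:main}
  If some Lipschitz map $f\colon\ga\to\h$ satisfies \eqref{eq:hyp} then
  $\ga$ is exact. In particular, $\ga$ is exact if $R(\ga)>1/2$.
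\end{thm}

Exactness will be recognized by the usual criterion \cite{gk02,ozawa}. The
implication we need is the following one; see the appendix for a proof.

\begin{prop}
\label{prop:criterion}
  Suppose that for each $n\geq1$ there is a kernel on $\ga$ of the form
  $u_n(x,y)=\ip{\eta_x}{\eta_y}$, where the $\eta_x$ are vectors of norm at
  most $1$ in a real Hilbert space, and that
  \begin{enumerate}
  \item for each $n$ there is an $r_n$ such that $u_n(x,y)=0$ whenever
    $d(x,y)\geq r_n$;
  \item for each $C>0$, $u_n\to1$ uniformly on $\{(x,y):d(x,y)\leq C\}$.
  \end{enumerate}
  Then $\ga$ is exact.
\end{prop}

We construct the vectors in two steps.

\begin{lem}
\label{lem:gauss}
  There are a probability space $(\Omega,\PP)$ and positive unit vectors
  $\xi(v)\in L^2(\Omega)$, $v\in\h$, such that
  $\ip{\xi(v)}{\xi(w)}=e^{-\|v-w\|^2/2}$.
\end{lem}
\begin{proof}
Let $g_1,g_2,\dots$ be independent standard Gaussian random variables. The
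sum $G(v)=\sum_i v_ig_i$ is linear in $v$ and is centered Gaussian of
variance $\|v\|^2$, so that $\E\,e^{G(v)}=e^{\|v\|^2/2}$. Put
$\xi(v)=e^{G(v)-\|v\|^2}$. Then
\begin{equation*}
  \E\,\xi(v)\xi(w)=e^{\|v+w\|^2/2-\|v\|^2-\|w\|^2}=e^{-\|v-w\|^2/2}.
  \qedhere
\end{equation*}
\end{proof}

\begin{lem}
\label{lem:cut}
  Let $\xi_x\in L^2(\Omega)$, $x\in\ga$, be non-negative functions, and let
  $E$ be a symmetric set of pairs of distinct elements of $\ga$. Define
  \begin{equation*}
    A_x=\{\,\omega : \xi_x(\omega)>\xi_z(\omega)
       \text{ for all $z$ with $(x,z)\in E$}\,\},\qquad
    \eta_x=\xi_x1_{A_x}.
  \end{equation*}
  Then $A_x\cap A_y=\emptyset$ for $(x,y)\in E$, and
  \begin{equation*}
    \|\xi_x-\eta_x\|^2\leq\sum_{z\,:\,(x,z)\in E}\ip{\xi_x}{\xi_z}.
  \end{equation*}
\end{lem}
\begin{proof}
The inequalities $\xi_x>\xi_y$ and $\xi_y>\xi_x$ cannot hold at the same
point, which gives the first assertion. At a point outside $A_x$ we have
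$\xi_x\leq\xi_z$ for some $z$ with $(x,z)\in E$. Hence
$(\xi_x-\eta_x)^2\leq\sum_{z\,:\,(x,z)\in E}\xi_x\xi_z$ everywhere, and we
integrate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Rescale $f$ to be $1$-Lipschitz. Fix $n\geq 1$ and put $\xi_x=\xi(f(x)/n)$,
so that
\begin{equation*}
  k_n(x,y):=\ip{\xi_x}{\xi_y}=e^{-\|f(x)-f(y)\|^2/2n^2}.
\end{equation*}
By \eqref{eq:hyp} there is an integer $r_n$, which we take so large that
$2^{1-r_n}\leq n^{-2}$, such that $k_n(x,z)\leq(2|S|)^{-m}$ whenever
$d(x,z)=m\geq r_n$. Apply Lemma~\ref{lem:cut} with
$E=\{(x,z):d(x,z)\geq r_n\}$. The resulting vectors $\eta_x$ have norm at
most $1$, and
\begin{equation*}
  \|\xi_x-\eta_x\|^2\leq\sum_{m\geq r_n}|S|^m(2|S|)^{-m}\leq n^{-2}.
\end{equation*}
The kernel $u_n(x,y)=\ip{\eta_x}{\eta_y}$ vanishes when $d(x,y)\geq r_n$,
because $A_x$ and $A_y$ are then disjoint. For all $x$ and $y$,
\begin{equation*}
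  |1-u_n(x,y)|\leq 1-k_n(x,y)+\|\xi_x-\eta_x\|+\|\xi_y-\eta_y\|
  \leq\frac{d(x,y)^2}{2n^2}+\frac2n.
\end{equation*}
Thus $\ga$ is exact by Proposition~\ref{prop:criterion}.
\end{proof}

\begin{rem}
  The width of $u_n$ can be read off from the proof: if
  $\rho_f(r)\geq r^\alpha$ for large $r$, with $\alpha>1/2$, one may take
  $r_n=O(n^{2/(2\alpha-1)})$. Also, the group enters the construction of
  $u_n$ only through the bound on the size of spheres. The construction
  therefore applies to metric spaces of uniformly at most exponential
  growth, which include those treated in \cite[\S5]{jaudon}.
\end{rem}

\begin{rem}
  The function $\xi_x^2$ is the density of the standard Gaussian measure
  translated by $2f(x)/n$. If this translate is viewed as a noisy
  transmission of the message $x$, then $A_x$ is the event that $x$ is more
  likely than every distant message, and Lemma~\ref{lem:cut} is the usual
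  bound on the probability of a decoding error.
\end{rem}

\section{Compression at a single scale}
\label{sec:scale}

The argument above used \eqref{eq:hyp} at all large distances. By taking
into account that distances in $\ga$ are measured along paths, we can work
with one distance for each kernel.

\begin{thm}
\label{thm:scale}
  If $\ga$ is not exact, there is a constant $C$ with the following
  property. For every $1$-Lipschitz map $f\colon\ga\to\h$ and every integer
  $r\geq1$ there are $x,y\in\ga$ with $d(x,y)=r$ and
  $\|f(x)-f(y)\|\leq C\sqrt r$.
\end{thm}
\begin{proof}
Suppose there is no such constant. Then for each $n\geq 1$ there are a
$1$-Lipschitz map $f$ and an integer $r\geq1$, both depending on $n$, such
that
\begin{equation*}
  \|f(x)-f(z)\|^2\geq 2n^2r\log(n^2|S|)\quad\text{whenever $d(x,z)=r$.}
\end{equation*}
Apply Lemma~\ref{lem:cut} to $\xi_x=\xi(f(x)/n)$ and
$E=\{(x,z):d(x,z)=r\}$. This gives
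\begin{equation*}
  \|\xi_x-\eta_x\|^2\leq|S|^r(n^2|S|)^{-r}\leq n^{-2}.
\end{equation*}

For $\omega\in\Omega$, the set $W(\omega)=\{x:\omega\in A_x\}$ contains no
two points at distance exactly $r$. Along a path in the Cayley graph, the
distance from the initial point changes by at most $1$ at each step. Hence
the connected components of the subgraph spanned by $W(\omega)$ have
$d$-diameter less than $r$. For $\omega\in A_x$ let $K_x(\omega)$ be the
component containing $x$. It depends measurably on $\omega$, being
determined by the finitely many events $A_z$ with $d(x,z)\leq r$. Let
$\mathcal F$ be the set of finite subsets of $\ga$, and define
$\zeta_x\in L^2(\Omega;l^2(\mathcal F))$ by
\begin{equation*}
  \zeta_x(\omega)=\begin{cases}
     \xi_x(\omega)\,\delta_{K_x(\omega)}, & \omega\in A_x,\\
     0, & \text{otherwise.}\end{cases}
\end{equation*}
Then $1-n^{-2}\leq\|\zeta_x\|^2\leq1$, and $\ip{\zeta_x}{\zeta_y}=0$ if
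$d(x,y)\geq r$. If $x$ and $y$ are adjacent then $K_x=K_y$ on $A_x\cap A_y$.
In that case $\|\xi_x-\xi_y\|^2\leq2(1-e^{-1/2n^2})\leq n^{-2}$, and so
\begin{equation*}
  \|\zeta_x-\zeta_y\|=\|\eta_x-\eta_y\|\leq 3/n.
\end{equation*}
It follows that $|1-\ip{\zeta_x}{\zeta_y}|\leq n^{-2}+3d(x,y)/n$ for all $x$
and $y$. By Proposition~\ref{prop:criterion}, $\ga$ is exact, a
contradiction.
\end{proof}

In particular, Theorem~\ref{thm:main} remains true when the limit in
\eqref{eq:hyp} and the lower limit in Definition~\ref{def:R} are replaced by
upper limits.

\begin{rem}
  For equivariant maps on non-amenable groups, a bound
  $\rho_f(r)=O(\sqrt r)$ follows from the random walk method of A.~Naor and
  Y.~Peres \cite{np}. Random sets of vertices with bounded components are
  familiar from work on hyperfiniteness and Property~A; see
  \cite{elek,gvz}.
\end{rem}

\section{The equivariant case}
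\label{sec:equiv}

When $f$ is equivariant, the kernels of Section~\ref{sec:main} are
automatically invariant. This recovers the amenability theorem of
\cite[\S5]{gk04}, under the hypothesis used in \cite[\S4.1]{ctv}.

\begin{thm}
  Let $\ga$ act on $\h$ by affine isometries. If an equivariant map
  $f\colon\ga\to\h$ satisfies \eqref{eq:hyp} then $\ga$ is amenable.
\end{thm}
\begin{proof}
An equivariant map is Lipschitz, so we may use the notation of the proof of
Theorem~\ref{thm:main}. Put $v_z=f(z)/n$, fix $x,y\in\ga$, and let
$w=v_x+v_y$. Then
\begin{equation*}
  \xi_x\xi_y=k_n(x,y)\,e^{G(w)-\|w\|^2/2}.
\end{equation*}
By the Cameron--Martin formula \cite{janson}, weighting $\PP$ by
$e^{G(w)-\|w\|^2/2}$ changes the law of the process $G(v)$ into that of
$G(v)+\ip vw$. For $p\in\{x,y\}$, the inequality $\xi_p>\xi_z$ reads
$G(v_z-v_p)<\|v_z\|^2-\|v_p\|^2$, and after this shift it becomes
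\begin{equation}
\label{eq:shift}
  G(v_z-v_p)<\ip{v_z-v_x}{v_z-v_y}.
\end{equation}
Thus $u_n(x,y)$ is $k_n(x,y)$ times the probability that \eqref{eq:shift}
holds for all $p\in\{x,y\}$ and all $z$ with $d(p,z)\geq r_n$. The
right-hand sides of \eqref{eq:shift}, and the covariances of the left-hand
sides, are inner products of differences of the $v_z$. These are unchanged
by left translation, so $u_n(gx,gy)=u_n(x,y)$ for all $g\in\ga$.

The functions $g\mapsto u_n(e,g)$ are therefore positive definite, finitely
supported, and converge pointwise to $1$. The existence of such functions is
equivalent to amenability \cite[Theorem 2.6.8]{bo}.
\end{proof}

\section{Appendix}

Proposition~\ref{prop:criterion} is well known \cite{gk02,ozawa,bo}. We
deduce it here directly from the definition of exactness, by a standard
Schur multiplier argument. All tensor products of $C^*$-algebras are
minimal.

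\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Realize $A=\crg$ on $l^2(\ga)$ by the right regular representation
$T_g\delta_y=\delta_{yg^{-1}}$. Let $J$ be a closed ideal in a $C^*$-algebra
$B\subseteq\mathcal B(\mathcal K)$, and let $a\in A\otimes B$ have image zero
in $A\otimes(B/J)$. We must show that $a\in A\otimes J$.

As an operator on $l^2(\ga)\otimes\mathcal K$, the element $a$ has a matrix
whose $(x,y)$ entry is $a_{x^{-1}y}$, where $a_g\in B$ is the slice of $a$ by
the functional $T\mapsto\ip{T\delta_g}{\delta_e}$. Slicing commutes with the
quotient map, so every $a_g$ lies in $J$.

Let $\eta_y$ be the vectors defining $u_n$, regarded in the complexification
of their Hilbert space. The formula
$V_n(\delta_y\otimes\kappa)=\delta_y\otimes\kappa\otimes\eta_y$ defines a
contraction, and the contractive map $M_n(c)=V_n^*(c\otimes1)V_n$ multiplies
the $(x,y)$ entry of an operator $c$ by $u_n(x,y)$. In particular, for
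$b\in B$,
\begin{equation*}
  M_n(T_g\otimes b)=D_{n,g}T_g\otimes b,
\end{equation*}
where $D_{n,g}$ is multiplication by $x\mapsto u_n(x,xg)$. By (ii),
$D_{n,g}\to1$ in norm. Since the $T_g\otimes b$ span a dense subspace of
$A\otimes B$, it follows that $M_n(a)\to a$ in norm. By (i), comparing matrix
entries,
\begin{equation*}
  M_n(a)=\sum_{d(e,g)<r_n}D_{n,g}T_g\otimes a_g.
\end{equation*}
This is a finite sum, so $a\in\mathcal B(l^2(\ga))\otimes J$. If $(e_i)$ is
an approximate unit for $J$, we conclude that $a(1\otimes e_i)\to a$ in norm.
Each $a(1\otimes e_i)$ belongs to $A\otimes J$, and hence so does $a$.
\end{proof}

\end{document}
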